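\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\title{Query Complexity of Global Minimum Cut\\ up to a Constant Factor, at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the number of local queries needed to approximate the minimum cut of a simple graph. Suppose the graph has $n$ vertices, $m$ edges and minimum cut $t\ge1$, and put $N=n^2/m$. We give an algorithm that returns a $(1\pm\eps)$-approximation of $t$, and a cut of size at most $(1+\eps)t$, with probability at least $1-\delta$. Its expected number of {\sc Degree} and {\sc Neighbor} queries is of order
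\[
\min\left\{m,\ \frac mt\left(\log N+\frac{\log\log N+\log(1/\delta)}{\eps^2}\right)\right\}.
\]
We prove a matching lower bound for all $\eps\le1/2$, all $\delta\le1/3$ and all densities, whenever $t$ is below a constant fraction of the average degree. It holds even if {\sc Adjacency} and {\sc Random Edge} queries are allowed and $t$ is known up to a constant factor.

The bounds of Bishnu, Ghosh, Mishra and Paraashar, and of Cheng et al., left a polylogarithmic gap. Our results close it. In particular, for dense graphs and constant $\delta$, no logarithmic factor is needed.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with $n\ge2$ vertices and $m$ edges. A \emph{cut} is a nonempty proper subset $S$ of $V$, and its size $c(S)$ is the number of edges with exactly one end in $S$. The global minimum cut problem asks for the least size $t$ of a cut. We study how much of $G$ must be read in order to approximate $t$.

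\paragraph*{The query oracle models.}
The algorithm knows $V$ and learns about $E$ through the following queries.
\begin{itemize}
\item {\sc Degree}$(u)$ returns the degree of $u$.
\item {\sc Neighbor}$(u,i)$ returns entry $i$ of the adjacency list of $u$. The lists are in arbitrary order.
\item {\sc Adjacency}$(u,v)$ tells whether $uv\in E$.
\item {\sc Random Edge} returns a uniformly random edge.
\end{itemize}
The first three are the \emph{local} queries. Our algorithm uses the first two, and our lower bound allows all four. Only queries are counted.

\paragraph*{Prologue.}
Eden and Rosenbaum~\cite{ER} proved that approximating $t$ takes $\Omega(m/t)$ queries. Bishnu, Ghosh, Mishra and Paraashar~\cite{BGMP} gave a $(1\pm\eps)$-approximation with $\min\{m+n,m/t\}\cdot\mathrm{poly}(\log n,1/\eps)$ queries, by combining Karger's edge sampling~\cite{Kar99} with a search for $t$. Cheng, Li, Lin, Tai, Woodruff and Zhang~\cite{CLL} raised the lower bound to $\Omega(\min\{m,m/(\eps^2t)\})$ and adapted the algorithm to match it up to logarithmic factors. These are the best earlier bounds we know.

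Even when $t$ is known, Karger's sampling reads about $m\log n/(\eps^2t)$ edges. The logarithm pays for a union bound over cuts. We show that part of this cost can be avoided and that the rest cannot. What remains depends on $n^2/m$ rather than on $n$, and for constant failure probability only its double logarithm multiplies $\eps^{-2}$.

\paragraph*{Problem statements and results.}
We consider the following problem.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
Minimum Cut Estimation\\
{\bf Input:} $\eps\in(0,1/2]$, $\delta\in(0,1/3]$, and query access to $G$.\\
{\bf Output:} A number $\hat t$ such that $|\hat t-t|\le\eps t$ with probability at least $1-\delta$.
\end{minipage}}\medskip

For $m\ge1$, put
\[
N=\frac{n^2}{m}>2,\qquad
\Phi=\log N+\frac{\log\log N+\log(1/\delta)}{\eps^2}.
\]

\begin{theo}[Upper bound]\label{thm:upper}
There is an algorithm, using {\sc Degree} and {\sc Neighbor} queries and knowing neither $m$ nor $t$, that with probability at least $1-\delta$ returns a number $\hat t$ and a cut $S$ with
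\[
|\hat t-t|\le\eps t\qquad\text{and}\qquad c(S)\le(1+\eps)t.
\]
It never makes more than $n+2m$ queries. If $t\ge1$, its expected number of queries is $O(\min\{m,m\Phi/t\})$.
\end{theo}

\begin{theo}[Lower bound]\label{thm:lower}
There is an absolute constant $C_0$ with the following property. Let $n,m,t$ be positive integers with $C_0nt\le m\le\binom n2$, and let $\eps\in(0,1/2]$ and $\delta\in(0,1/3]$. Suppose an algorithm, using all four kinds of queries, solves Minimum Cut Estimation on every simple graph with $n$ vertices, between $m/C_0$ and $m$ edges, and minimum cut between $t$ and $C_0t$. Then on one of these graphs it makes $\Omega(\min\{m,m\Phi/t\})$ queries in expectation.
\end{theo}

Every graph has $t\le2m/n$, so the hypothesis $C_0nt\le m$ excludes only a constant-factor window for $t$. Some such hypothesis is needed: if $t\ge n/2$, then $t$ is the minimum degree and $n$ queries suffice. The table lists three special cases. Each entry is tight, after taking its minimum with $m$.

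\begin{center}\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l}
Setting & Query complexity\\\hline
$m=\Omega(n^2)$, $\delta=1/3$ & $m/(\eps^2t)$\\
any density, $\delta=1/3$ & $(m/t)\left(\log(n^2/m)+\eps^{-2}(1+\log\log(n^2/m))\right)$\\
any density, $\delta=n^{-\Theta(1)}$ (the setting of~\cite{BGMP}) & $m\log n/(\eps^2t)$
\end{tabular}
\end{center}

\paragraph*{Notations.}
We write $[k]=\{1,\dots,k\}$, and $\log$ has base $2$. For $S\subseteq V$, the set of edges leaving $S$ is $\partial S$, and $\vol(S)$ is the sum of the degrees in $G$ of the vertices of $S$. For a weighted multigraph $H$, the weight of a cut is $c_H(S)$ and the least such weight is $\lambda(H)$. If $H$ has one vertex, then $\lambda(H)=\infty$. A vertex of a contraction of $G$ is identified with the set of vertices merged into it. All implied constants are absolute.

\paragraph*{Organization of the paper.}
Section~\ref{sec:alg} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lower}. Section~\ref{sec:concl} treats multigraphs. The tail bounds we use are in Appendix~\ref{app}.

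\section{Estimation algorithm}\label{sec:alg}

Section~\ref{sec:over} explains the ideas and proves two general lemmas. Section~\ref{sec:formal} gives the algorithm and its analysis.

\subsection{Overview of our algorithm}\label{sec:over}

Suppose for now that $t$ is known up to a constant factor. The algorithm has three stages.

\begin{description}
\item[Step 1: Contraction.] With $O(n)$ queries we merge vertices into parts, keeping a given nontrivial minimum cut with constant probability. Almost all the volume ends up in $\mathrm{poly}(N/\delta)$ large parts, called terminals. The other parts have so little volume that we can sample them heavily.

\item[Step 2: Ordering.] A sample of constant accuracy lets us order the terminals so that, with constant probability, the minimum cut is an interval. This sample accounts for the term $\log N$.

\item[Step 3: Refinement.] We compare the intervals using a coarse sample, taken at rate about $\log\log N/(\eps^2t)$ when $\delta$ is constant. It misjudges many intervals. However, all errors can be removed by resampling a few dyadic blocks of small total volume, and a pricing rule finds enough of these blocks.
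\end{description}

Contractions that keep nontrivial minimum cuts were developed by Kawarabayashi and Thorup~\cite{KT} and by Ghaffari, Nowicki and Thorup~\cite{GNT}. Step~1 is an adaptive relative of the random $2$-out contraction of~\cite{GNT}, designed to control volumes when degrees are uneven. Step~2 uses Wolsey's analysis~\cite{Wol} of Christofides' algorithm where Karger~\cite{Kar00} uses a tree packing. Circular orders have also been used to represent near-minimum cuts in~\cite{Ben,NM}. Step~3 avoids a union bound in the spirit of median elimination~\cite{EMM}, and its pricing rule is that of Bar-Yehuda and Even~\cite{BE} for vertex cover. The search for $t$ follows~\cite{BGMP}.

\paragraph*{Sampling.}
After reading all degrees, we use the following procedure {\sc Sample}$(B,p)$, for $B\subseteq V$ and a rate $p>0$. Draw an independent Poisson variable of mean $p$ for each adjacency list entry of each vertex of $B$, and query the entry if the variable is positive. An edge touching $B$ takes the variable at its end in $B$, or at its smaller end if both ends are in $B$. Its \emph{weight} is this variable divided by $p$.

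The weights are independent and have mean $1$. Every edge of positive weight has been seen, so we can compute the total weight $w(F)$ of any set $F$ of edges that touch $B$ and are specified by their ends. The expected number of queries is at most $p\vol(B)$. Answers are stored, so no entry is ever queried twice.

Given a linear order of the vertices and a cut $S$, a \emph{change} is a cyclically consecutive pair with exactly one member in $S$.

\begin{lem}[Wolsey's argument]\label{lem:order}
For every weighted multigraph $H$ with $0<\lambda(H)<\infty$, there is a distribution on linear orders of its vertices under which every cut $S$ has at most $3c_H(S)/\lambda(H)$ changes in expectation.
\end{lem}

The next lemma is a form of Karger's sampling theorem in which only the vertices touched by the sampled edges are counted. Counting projections of cuts for this purpose is an idea of Fung, Hariharan, Harvey and Panigrahi~\cite{FHHP}.

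\begin{lem}\label{lem:sample}
Let $\Gamma$ be a multigraph with $\lambda(\Gamma)\ge\tau>0$. Let $U$ be a set of at most $k$ vertices, where $k\ge1$, and let $F$ be a set of edges with both ends in $U$. Let $\alpha,\rho\in(0,1]$, and sample $F$ at a rate $p\ge42\ln(2k/\rho)/(\alpha^2\tau)$. With probability at least $1-\rho$, every cut $S$ satisfies
\[
\bigl|w(F\cap\partial S)-|F\cap\partial S|\bigr|\le\alpha\,c_\Gamma(S).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
We use two classical facts about a nonnegative vector $x$ on the edges.
\begin{itemize}
\item If, for every partition of the vertices into $k$ parts, the edges between parts have $x$-weight at least $k-1$, then $x$ dominates a convex combination of spanning trees~\cite{NW,Tut}.
\item If every cut has $x$-weight at least $1$, then for every vertex set $O$ of even size, $x$ dominates a convex combination of edge sets whose odd-degree vertices are exactly $O$~\cite{EJ}.
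\end{itemize}
Let $x$ be the weight vector of $H$ multiplied by $2/\lambda(H)$. Every cut has $x$-weight at least $2$, so the first fact applies to $x$ and the second to $x/2$. Draw a spanning tree by the first fact. By the second, draw an edge set with the same odd-degree vertices as the tree. Their union, with multiplicities, is connected and Eulerian, and in expectation at most $3c_H(S)/\lambda(H)$ of its edges cross $S$. Order the vertices by first visit in an Euler tour. Skipping repeated visits does not increase the number of crossings.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
The set $F\cap\partial S$ depends only on the \emph{trace} $Y=S\cap U$. Let $f(Y)$ be the least size of a cut with trace $Y$. Then $f(Y)\ge\tau$ and $f(Y)\ge|F\cap\partial S|$.

Fix an integer $a\ge1$, and consider the traces with $a\tau\le f(Y)<(a+1)\tau$. By Lemma~\ref{lem:order} and Markov's inequality, each has at most $12a$ changes in the induced random order of $U$ with probability at least $1/2$. A fixed order of $U$ has at most $2k^{12a}$ subsets with so few changes. Hence there are at most $4k^{12a}\le(2k)^{12a}$ such traces.

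By Lemma~\ref{lem:tail}(i), the error for one of them exceeds $\alpha f(Y)$ with probability at most $2(\rho/2k)^{14a}$. The total failure probability is at most $\sum_{a\ge1}2\rho\,4^{-a}<\rho$.
\end{proof}

\subsection{Formal algorithm (Proof of Theorem~\ref{thm:upper})}\label{sec:formal}

The main procedure, {\sc Estimator}, calls three subroutines: {\sc Contract}, {\sc Sketch} and {\sc Refine}. Let $d$ be the minimum degree. The case $d=0$ is trivial, so assume $d\ge1$. Fix a sufficiently large absolute constant $C$, and put
\[
\gamma=\frac{\eps}{100},\qquad r=\lceil C\ln(1/\delta)\rceil,\qquad\beta=\frac{\delta}{50r^2}.
\]
Let $M=2^\ell$ be the least power of two with $M\ge(N/\beta)^2$. At \emph{scale} $\tau$ we use the rates
\[
p_0=\frac{C\ell}{\tau},\qquad p_1=\frac{C\ln(\ell/\beta)}{\gamma^2\tau},\qquad p_2=\frac{C\ell}{\gamma^2\tau},\qquad q_j=\frac{Cj^4(\ell+j)}{\gamma^2\tau}\quad(j\ge1).
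\]
Since $\ell=O(\log N+\log(1/\delta))$, we have $p_0+p_1=O(\Phi/\tau)$.

\subsubsection*{Contracting the graph}

Call a set $K\subseteq V$ \emph{active} if $\vol(K)\ge2|K|^2$.

\begin{algorithm}[H]
\caption{{\sc Contract}}
Start with the partition of $V$ into singletons\;
\While{some part is active}{
Let $K$ be an active part with the fewest vertices\;
Query uniformly random entries among the $\vol(K)$ list entries of $K$ until one leads outside $K$\;
Merge $K$ with the part that this entry leads to\;}
Return the partition, which defines a contraction $\Gamma$ of $G$\;
\end{algorithm}

\begin{lem}\label{lem:contract}
{\sc Contract} makes at most $2n$ queries in expectation, and every final part $K$ has $\vol(K)<2|K|^2$. If $t<d$, then any fixed minimum cut $S^*$ is a union of final parts with probability at least $4^{-22}$.
\end{lem}

\begin{proof}
Since $G$ is simple, fewer than $|K|^2$ entries of $K$ lead into $K$. So an active part satisfies
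\begin{equation}\label{eq:active}
c(K)>\vol(K)/2\ge\max\{|K|d/2,\ |K|^2\}.
\end{equation}
Each merge therefore takes at most two queries in expectation. This proves the first sentence.

Consider a run in which no edge of $\partial S^*$ is chosen, so that each part lies on one side of $S^*$. Let $K$ be the part selected at some step, and let $x(K)$ count the edges of $\partial S^*$ touching $K$. The chosen edge is uniform in $\partial K$, so the risk at this step is $\rho=x(K)/c(K)$.

We have $c(K)\ge d>t$, by definition if $|K|=1$ and by~\eqref{eq:active} otherwise. Hence $K$ is not a whole side. Moving $K$ to the other side gives a cut of size $t+c(K)-2x(K)$, which is at least $t$. Thus $\rho\le1/2$.

To sum the risks, fix a vertex $v$, and let $a_1<a_2<\cdots$ be the sizes of the selected parts that contain $v$. The part merged with a selected part is either active, and then at least as large, or inactive, and then larger than $d/2$. So
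\[
a_{i+1}\ge a_i+\min\{a_i,d/2\}.
\]
By~\eqref{eq:active}, the steps with $a_i<d/2$ contribute at most $\sum_{i\ge0}2/(2^id)=4/d$ to the sum of $1/c(K)$ over these parts. The other steps contribute at most $\sum_{i\ge1}(id/2)^{-2}\le7/d$. Summing over the $2t$ ends of the edges of $\partial S^*$ gives $\sum\rho\le22t/d\le22$.

The survival probability is the expectation of $\prod(1-\rho)$ in the process where each choice is conditioned to avoid $\partial S^*$. Since $1-\rho\ge4^{-\rho}$ on $[0,1/2]$, this product is always at least $4^{-22}$.
\end{proof}

\subsubsection*{Sketching a contraction}

The \emph{class} of a part $K$ of $\Gamma$ is the least $j\ge0$ with $|K|\ge n/(2^jM)$. Parts of class $0$ are \emph{terminals}, and $U$ is the set of terminals. There are at most $2^jM$ parts of class at most $j$. Let $V_j$ be the union of the parts of class $j$. For $j\ge1$ these parts have $|K|<2n/(2^jM)$, so Lemma~\ref{lem:contract} gives
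\begin{equation}\label{eq:vol}
\vol(V_j)\le\frac{4n^2}{2^jM}=\frac{4mN}{2^jM}.
\end{equation}
The class of an edge of $\Gamma$ is the larger class of its two ends. For $X\subseteq U$, let $\partial_0X$ be the set of edges of class $0$ that leave $X$.

\begin{algorithm}[H]
\caption{{\sc Sketch}$(\Gamma_1,\dots,\Gamma_r,\tau)$}
Draw one sample $w_0=\text{\sc Sample}(V,p_0)$\;
\For{$i\in[r]$}{
Give the edges of class $0$ of $\Gamma_i$ their weights in $w_0$\;
For each $j\ge1$, give the edges of class $j$ their weights in a fresh {\sc Sample}$(V_j,q_j)$\;
Call the resulting weighted multigraph $H_i$\;}
Return $H_1,\dots,H_r$\;
\end{algorithm}

\medskip
For a sketch $H$ of $\Gamma$, let $g(S)$ be the weight of the edges of positive class that leave $S$. Call $H$ \emph{accurate} if every cut $S$ of $\Gamma$ satisfies
\begin{equation}\label{eq:acc}
|c_H(S)-c(S)|\le\frac{c(S)}{20},\qquad
\bigl|g(S)+|\partial_0(S\cap U)|-c(S)\bigr|\le\gamma\,c(S).
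\end{equation}

\begin{lem}\label{lem:sketch}
{\sc Sketch} makes $O(m\Phi/\tau)$ queries in expectation. If $\tau\le t$, each $H_i$ is accurate with probability at least $1-2\beta$.
\end{lem}

\begin{proof}
The shared sample costs at most $2mp_0$. By~\eqref{eq:vol}, the other samples for one contraction cost
\[
\sum_{j\ge1}q_j\vol(V_j)=O\!\left(\frac{mN\ell}{M\gamma^2\tau}\right)=O\!\left(\frac{\beta m}{\gamma^2\tau}\right),
\]
where we used $N\le\beta\sqrt M$. Since $r\beta\le1$, the cost bound follows.

Contraction does not decrease the minimum cut. Apply Lemma~\ref{lem:sample} to class $0$ with $(k,\alpha,\rho)=(M,1/40,\beta)$, and to class $j\ge1$ with $(k,\alpha,\rho)=(2^jM,\gamma/(2j^2),\beta2^{-j})$. The rates suffice because $1/\beta\le M$. Summing the errors gives~\eqref{eq:acc}.
\end{proof}

\subsubsection*{Finding a nearly minimum interval}

{\sc Refine} receives $\Gamma$, a sketch $H$, an order of the vertices of $\Gamma$, and a coarse sample $w_1=\text{\sc Sample}(V,p_1)$ that is independent of these.

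Place the terminals, in the given order, at positions $1,3,5,\dots$ of $[2M]$, and leave the other positions empty. A \emph{block} is a dyadic interval of $[2M]$. We identify it with the union of the terminals it contains.

A \emph{candidate} is a nonempty proper subset $X$ of $U$ that consists of consecutive terminals and is the trace of some cut $S$ with $c_H(S)\le2\lambda(H)$. Let $S_X$ minimize $g$ among all cuts of $\Gamma$ with trace $X$.

Write a candidate as $X=[i,j]$, where $i$ is the position of its first terminal and $j$ is the position just after its last. Then $i<j$. Let $D$ be the smallest block containing $i$ and $j$, with halves $D^-\ni i$ and $D^+\ni j$. Split $\partial_0X$ into $F^-$ and $F^+$ according to which half contains the end in $X$. The \emph{left chain} of $X$ is
\[
B_0=\emptyset,\quad B_1=\{i\}\subset B_2\subset\dots\subset B_h=D^-,
\]
where $B_1,\dots,B_h$ are all the blocks in $D^-$ that contain $i$. Here $h\le\ell+1$. Let $R_s$ be the set of edges of $F^-$ that do not touch $B_s$. Note that $R_h=\emptyset$. The \emph{right chain} is defined in the same way from $j$, $D^+$ and $F^+$.

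Blocks collect coins. A block $B$ becomes \emph{open} when it has $\vol(B)$ coins, so blocks of volume zero are open from the start. When $B$ opens, we draw a fresh fine sample $w_B=\text{\sc Sample}(B,p_2)$.

Let $s\ge0$ be the largest index such that $B_1,\dots,B_s$ are all open. The current estimate of $|F^-|$ is
\[
w_{B_s}(F^-\setminus R_s)+w_1(R_s),
\]
where the first term is zero if $s=0$. If $s<h$, we call $B_{s+1}$ the \emph{next block} of the chain. The right chain likewise gives an estimate of $|F^+|$ and at most one next block. Let $\varphi(X)$ be $g(S_X)$ plus the two current estimates.

\begin{algorithm}[H]
\caption{{\sc Refine}}
If there is no candidate, return nothing\;
Put $Z=\lceil m/(r^2\ell)\rceil$ and draw $z$ uniformly from $[Z]$\;
\For{$z-1$ steps}{
Choose a candidate $X$ minimizing $\varphi(X)$, and give one coin to each of its next blocks\;}
Choose a candidate $X$ minimizing $\varphi(X)$, and return $S_X$\;
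\end{algorithm}

\begin{lem}\label{lem:refine}
{\sc Refine} makes $O(m/(r^2\gamma^2\tau))$ queries in expectation. Suppose that $\tau\le t$, that $H$ is accurate, and that some minimum cut $S^*$ of $G$ is a cut of $\Gamma$ whose trace $X^*$ is a nonempty proper interval of terminals. Then, with probability at least $1-3\beta$, {\sc Refine} returns a cut of size at most $(1+11\gamma)t$.
\end{lem}

\begin{proof}
At most $2m/(r^2\ell)$ coins are paid, and this bounds the total volume of the open blocks. Multiplying by $p_2$ gives the cost.

By accuracy, $0.95t\le\lambda(H)\le c_H(S^*)\le1.05t$. Hence $X^*$ is a candidate, and every candidate has $|\partial_0X|\le2.1t/0.95\le3t$. For the analysis, draw all fine samples in advance and let the loop run for $Z$ full steps. The output is then determined by the candidate chosen at step $z$, and $z$ is independent of the run.

\emph{The fine samples.} There are at most $M^2$ candidates, each with at most $2(\ell+1)$ blocks on its chains. Apply Lemma~\ref{lem:tail}(i) with $\mu=3t$ and $\alpha=\gamma/3$. A given fine term, such as $w_{B_s}(F^-\setminus R_s)$, has error above $\gamma t$ with probability at most $2e^{-C\ell/9}$. So with probability at least $1-\beta$, all these terms have error at most $\gamma t$.

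\emph{The coarse sample.} Call a block $B$ \emph{marked} if $B=B_{s+1}$ on a chain of some candidate for which
\[
\bigl|w_1(R_s)-|R_s|\bigr|>\gamma t.
\]
Fix $B$. There are at most $\ell+1$ choices of $D$, and $D$ determines whether the chain is left or right. There are at most two choices of $B_s$.

We claim that once $D$ and $B_s$ are also fixed, the possible sets $R_s$ are nested. By symmetry, consider a left chain. If $s\ge1$, then $R_s$ consists of the edges of class $0$ that have one end in $D^-$ to the right of $B_s$, and the other end either to the left of $B_s$ or to the right of $j$. This set does not depend on $i$, and it shrinks as $j$ grows. If $s=0$, then $B=\{i\}$ fixes $i$, and $R_0=F^-$ again shrinks as $j$ grows. This proves the claim.

The largest set in each nested family has at most $3t$ edges. Lemma~\ref{lem:tail}(i) now gives
\[
\pr(B\text{ is marked})\le4(\ell+1)\,e^{-\gamma^2p_1t/9}\le(\beta/\ell)^4.
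\]
In particular, with probability at least $1-\beta$, no block on the chains of $X^*$ is marked. All blocks together have volume at most $2m(\ell+2)$. So the expected total volume of the marked blocks is at most $2m(\ell+2)(\beta/\ell)^4\le\beta Z$.

\emph{The coins.} Call a step \emph{spoiled} if the chosen candidate has a marked next block. Such a step pays a coin to a marked block that is not yet open. The number of spoiled steps is therefore at most the total volume of the marked blocks, and step $z$ is spoiled with probability at most $\beta$.

Outside the three failure events, let $X$ be chosen at step $z$. Neither $X$ nor $X^*$ has a marked next block, and a chain with no next block has no coarse term. So for both $Y=X$ and $Y=X^*$, the value $\varphi(Y)$ is within $4\gamma t$ of $g(S_Y)+|\partial_0Y|$. Using $\varphi(X)\le\varphi(X^*)$ and~\eqref{eq:acc},
\[
(1-\gamma)c(S_X)\le g(S_X)+|\partial_0X|\le g(S^*)+|\partial_0X^*|+8\gamma t\le(1+9\gamma)t.
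\]
Thus $c(S_X)\le(1+11\gamma)t$.
\end{proof}

\subsubsection*{The main procedure}

\begin{algorithm}[H]
\caption{{\sc Estimator}$(\eps,\delta)$}
Read all degrees. Let $v$ have minimum degree $d$. If $d=0$, return $0$ and $\{v\}$\;
Run {\sc Contract} independently $r$ times, obtaining $\Gamma_1,\dots,\Gamma_r$\;
\For{$\sigma=d,d/2,d/4,\dots$}{
If $\sigma<1$, read all of $G$ and return an exact answer\;
Run {\sc Sketch} at scale $\sigma$. If $\lambda(H_i)\ge\sigma/2$ for all $i$, leave the loop\;}
Put $\tau=\sigma/16$. At scale $\tau$, run {\sc Sketch} afresh and draw $w_1=\text{\sc Sample}(V,p_1)$\;
Start a list $\mathcal L$ with the cut $\{v\}$\;
\For{each $i$ with $0<\lambda(H_i)<\infty$}{
If some cut of $\Gamma_i$ has all terminals on one side, add to $\mathcal L$ such a cut minimizing $g$\;
Draw $r$ independent orders for $H_i$ by Lemma~\ref{lem:order}. Run {\sc Refine} on each, and add the outputs to $\mathcal L$\;}
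Draw a fresh {\sc Sample}$(V,p_1)$. Return the lightest cut of $\mathcal L$ in this sample, and its weight\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Correctness.} If $t=0<d$, no contraction merges different components. Every sketch is then disconnected, and the algorithm ends by reading $G$. So let $t\ge1$. We show that, except with small probability, either $G$ is read in full, or $\tau\le t$ and $\mathcal L$ contains a cut of size at most $(1+11\gamma)t$. If $t=d$, this always holds.

Suppose $t<d$, and fix a minimum cut $S^*$. By Lemma~\ref{lem:contract}, with probability at least $1-\delta/10$ it is a cut of some $\Gamma_i$. Fix the first such $i$. Leaving the loop at scale $\sigma$ requires $c_{H_i}(S^*)\ge\sigma/2$. All rates in a sketch are at least $p_0$. So for $\sigma>16t$, Lemma~\ref{lem:tail}(ii) bounds the probability of this by $(2et/\sigma)^{C\ell/2}$. These bounds sum to at most $\beta$. We may therefore assume $\tau\le t$. The final sketch $H_i$ is then accurate with probability at least $1-2\beta$.

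If $S^*$ has all terminals on one side, the first cut $S$ added for $i$ satisfies
\[
(1-\gamma)c(S)\le g(S)\le g(S^*)\le(1+\gamma)t,
\]
which suffices. Otherwise, note that $c_{H_i}(S^*)/\lambda(H_i)\le21/19$. By Lemma~\ref{lem:order}, $S^*$ has fewer than $10/3$ changes in expectation. The number of changes is even and positive, so it equals $2$ with probability at least $1/3$. In that case $S^*$ or its complement is an interval, and so is its trace. With probability at least $1-\delta/10$ this happens for one of the $r$ orders. Apply Lemma~\ref{lem:refine} to the first such order.

Finally, $|\mathcal L|\le3r^2$. By Lemma~\ref{lem:tail}(i), the last sample estimates any given cut within a factor $1\pm\gamma$, except with probability $\beta$. The total failure probability is at most $\delta/5+6\beta+3r^2\beta<\delta$. On success,
\[
(1-\gamma)t\le\hat t\le(1+\gamma)(1+11\gamma)t,\qquad c(S)\le\hat t/(1-\gamma).
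\]
Both claimed guarantees follow from $\gamma=\eps/100$.

\emph{Number of queries.} No query is repeated, so there are at most $n+2m$ of them. Let $t\ge1$, so that $n\le2m/t$. The degrees and contractions cost $O(rn)=O(m\Phi/t)$.

By Lemmas~\ref{lem:sketch} and~\ref{lem:refine}, one round of the search at scale $\sigma$ costs $O(m\Phi/\sigma)$ in expectation. The same bound covers everything after the search if it ends at $\sigma$, and it covers reading $G$ when $\sigma<1$.

The first scale that is at most $t$ exceeds $t/2$. At every scale $1\le\sigma\le t$, whatever happened before, all $r$ sketches are accurate with probability at least $1-2r\beta\ge9/10$, and then the search ends. So the search goes $j$ halvings beyond that first scale with probability at most $10^{-j}$. Summing the geometric series gives $O(m\Phi/t)$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

We prove a separate bound for each of the three terms of $\Phi$. Section~\ref{sec:links} sets up a common family of graphs, and Section~\ref{sec:lbproof} contains the three arguments. Throughout, $n,m,t,\eps,\delta$ are as in Theorem~\ref{thm:lower}.

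\subsection{Linked blobs and testers}\label{sec:links}

We hide edges by exchanging the ends of two edges in different complete bipartite graphs, as Eden and Rosenbaum~\cite{ER} do.

Let $s$ be the largest power of two with $s\le m/(8n)$, and let $\theta$ be the least power of two with $\theta\ge16t$. Let $k$ be the largest integer for which $K=2^{k+1}-1$ satisfies $2sK\le n$. Put $Q=s^2/4$. Since $s\le n/16$, we have $k\ge2$. For large $C_0$,
\[
s\ge100\theta,\qquad\theta=\Theta(t),\qquad K=\Theta(N),\qquad KQ=\Theta(m).
\]

Take $K$ \emph{blobs}, each with $s$ left and $s$ right vertices. A \emph{position} is a pair $(i,j)\in[s]^2$. Split the positions into four \emph{colors} $0,1,2,3$, with $Q$ positions each. A \emph{cell} consists of a blob and a position. A \emph{link} joins two cells with the same position in different blobs, and each cell lies in at most one link.

A set of links defines a simple graph. The cell $(a,(i,j))$ contributes an edge from left vertex $i$ of blob $a$ to right vertex $j$ of blob $b$. Here $b$ is the blob linked to $a$ at this position, or $b=a$ if the cell is unlinked. The other $n-2sK$ vertices are joined to all left vertices of blob $1$. The number of edges is between $s^2K$ and $sn\le m$.

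List the neighbors of each blob vertex by their index in $[s]$, with any extra vertices last. Degrees do not depend on the links. Each of the other three queries can be answered by inspecting at most one cell; for {\sc Random Edge}, first choose uniformly among the cells and the fixed edges. So it suffices to count \emph{cell queries}, which return the link at a given cell, if any.

\begin{lem}\label{lem:links}
If every blob lies in at most $s/4$ links, then the minimum cut of the graph is twice the minimum cut of the multigraph formed by the links on the blobs.
\end{lem}

\begin{proof}
A link adds two edges between its blobs and removes one edge inside each. Since $K_{s,s}$ is $s$-edge-connected, a cut that splits a blob has at least $3s/4$ edges. A cut that splits no blob but separates an extra vertex from blob $1$ has at least $s$ edges. The remaining cuts correspond to cuts of the link multigraph, with sizes doubled, and the smallest has at most $s/2$ edges.
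\end{proof}

In every instance below, each blob lies in at most $18\theta\le s/4$ links, and each cut of the link multigraph has at least $\theta/5$ links. So the graphs belong to the class in Theorem~\ref{thm:lower}.

We will define YES- and NO-instances whose minimum cuts are so far apart that a $(1\pm\eps)$-approximation distinguishes them. Suppose the algorithm makes at most $B/100$ queries in expectation on every graph of the class. Run it, and reject if it needs more than $B$ queries. By Markov's inequality this gives a \emph{$B$-tester}: a procedure that makes at most $B$ cell queries, accepts each YES-instance with probability at least $0.65$, and accepts each NO-instance with probability at most $\delta$. It thus suffices to rule out $B$-testers. A \emph{transcript} consists of the tester's random choices and the answers it receives.

\begin{lem}\label{lem:mix}
Let $P_1,\dots,P_J$ have likelihood ratios $\Lambda_1,\dots,\Lambda_J$ with respect to a distribution $P$. Suppose $\E_P\Lambda_i^2\le A$ for all $i$, and $\E_P\Lambda_i\Lambda_j=1$ for $i\ne j$. Then every event $\mathcal E$ satisfies
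\[
\frac1J\sum_iP_i(\mathcal E)\ge P(\mathcal E)-\sqrt{A/J}.
\]
\end{lem}

\begin{proof}
The average of the $\Lambda_i$ has mean $1$ and variance at most $A/J$. Apply the Cauchy--Schwarz inequality.
\end{proof}

For transcripts, $\Lambda_i$ is a product with one factor per answer, and each factor has conditional mean $1$ under $P$. Suppose each answer can affect only one of the $\Lambda_i$, and the past determines which one. Then $\Lambda_i\Lambda_j$ is a product of the same kind for $i\ne j$, so $\E_P\Lambda_i\Lambda_j=1$. This is how we verify the second hypothesis.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lbproof}

\subsubsection*{The term $\log N$}

Gu, Li and Xu~\cite{GLX} proved a lower bound for connectivity with noisy queries by deleting a balanced edge from a random tree. We adapt this idea. Edge colors bound the degrees, and a few fixed links keep the NO-instances connected.

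\begin{lem}\label{lem:lb1}
If $K$ exceeds an absolute constant, then $\Omega(\min\{m,m\log N/t\})$ queries are necessary.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the set of trees on $[K]$ with a proper edge coloring by $1,2,3$. The YES-instance of $W\in\mathcal T$ is random. Each edge of $W$ receives links at an independent uniform set of $4\theta$ positions of its color. Blobs $1$ and $2$ also receive $\theta$ fixed links of color $0$.

Call an edge $e$ of $W$ \emph{central} if $W-e$ separates $1$ from $2$ and has at least $K/3$ vertices on each side. The NO-instance of $(W,e)$ omits the links of $e$. The link multigraph has minimum cut at least $4\theta$ in a YES-instance and exactly $\theta$ in a NO-instance. Draw $(W,e)$ uniformly from the set $\mathcal P$ of pairs with $e$ central.

\emph{Counting.} A \emph{free port} of a colored tree is a vertex together with a color missing at that vertex. A tree on $a$ vertices has $a+2$ free ports. Rooting at a free port of a given color gives a labeled binary plane tree. So there are $a!\,\mathrm{Cat}_a$ such rooted trees, where $\mathrm{Cat}_a=\Theta(4^aa^{-3/2})$ is the Catalan number. Consequently there are $3\,a!\,\mathrm{Cat}_a/(a+2)$ colored trees on $a$ labeled vertices.

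Fix the two sides, of sizes $a$ and $K-a$ in $[K/3,2K/3]$, with blob $1$ in the first and blob $2$ in the second. They support $3\,a!\,(K-a)!\,\mathrm{Cat}_a\mathrm{Cat}_{K-a}$ pairs $(W,e)$. This is $(a+2)(K-a+2)/3\ge K^2/14$ times the number of colored forests with these two components. Writing $\mathcal F$ for the set of all such forests, over all choices of sides, we obtain
\begin{equation}\label{eq:count}
|\mathcal P|\ge\frac{K^2}{14}|\mathcal F|,\qquad
\frac{|\mathcal P|}{|\mathcal T|}=\sum_{K/3\le a\le2K/3}\frac{a(K-a)(K+2)}{K(K-1)}\cdot\frac{\mathrm{Cat}_a\mathrm{Cat}_{K-a}}{\mathrm{Cat}_K}=\Theta(\sqrt K).
\end{equation}
Thus $W$ has at least $K^{1/4}$ central edges, except with probability $K^{1/4}|\mathcal T|/|\mathcal P|=O(K^{-1/4})$. Given $W$, the edge $e$ is uniform among its central edges.

\emph{A hybrid oracle.} Put
\[
y=\left\lfloor\min\left\{\frac Q8,\frac{Q\ln K}{256\theta}\right\}\right\rfloor\ge1,\qquad B=\frac{yK}{1000},
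\]
and suppose a $B$-tester exists. A blob is \emph{busy} once it has received $y$ queries. At most $K/1000$ blobs become busy.

The hybrid oracle for $(W,e)$ answers as the NO-instance during a first period. This period ends just after a query makes an end of $e$ busy, or else lasts for the whole run. The oracle then gives $e$ a uniform set of $4\theta$ positions of its color, among those not yet queried at either end, and continues.

Fix $W$, and let $\Lambda_e$ be the likelihood ratio of the hybrid transcript with respect to the YES-transcript. Let $x\le2y$ count the positions of the color of $e$ queried at its ends in the first period. Then $\Lambda_e=0$ if a link of $e$ was seen in that period. Otherwise
\[
\Lambda_e=\binom Q{4\theta}\Big/\binom{Q-x}{4\theta}\le(1-2x/Q)^{-4\theta}\le e^{32\theta y/Q}\le K^{1/8}.
\]
Hence $\E\Lambda_e^2\le K^{1/8}$. Each query concerns at most one edge of $W$, and the position sets are independent. So Lemma~\ref{lem:mix} applies to the central edges. Averaging over $(W,e)$, the tester accepts the hybrid with probability at least $0.65-K^{-1/16}-O(K^{-1/4})$.

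The hybrid run and the NO-run agree unless an end of $e$ becomes busy in the NO-run. That run depends on $(W,e)$ only through the forest $W-e$. Given a forest and a set of at most $K/1000$ busy blobs, there are at most $3K^2/1000$ ways to add a colored edge with a busy end. By~\eqref{eq:count}, an end of $e$ becomes busy with probability at most $0.042$.

For large $K$, the tester therefore accepts the NO-instance with probability above $1/3$. This is a contradiction, and $B=\Theta(\min\{m,m\log N/t\})$.
\end{proof}

\subsubsection*{Switches}

For the other two terms, arrange the blobs as a complete binary tree of height $k$, with leaves at height $0$. Color the tree edges properly with $1,2,3$. They will receive fixed links of their colors, called the \emph{backbone}.

Some nodes of height at least $2$ will carry $\theta$ \emph{switches} each. Let $v$ be such a node, of height $h$. For each of its four grandchildren, list the $2^{h-2}Q$ cells of color $0$ in the leaves of that grandchild's subtree. List them leaf by leaf from left to right, with a common order of positions. Cut each list into $\theta$ consecutive intervals of length
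\[
L_h=2^{h-2}Q/\theta.
\]
Switch $i$ of $v$ chooses a uniform offset in $[L_h]$ and occupies the cell at this offset in interval $i$ of each list. These cells $x_1,x_2,x_3,x_4$ have the same position. Number them so that $x_1,x_2$ lie below the left child of $v$.
\begin{itemize}
\item In state $0$, the switch makes the links $x_1x_2$ and $x_3x_4$.
\item In state $1$, it makes the links $x_1x_3$ and $x_2x_4$.
\end{itemize}
In both states, all four cells are linked out of their grandchild's subtree.

Fix $\eta\in(0,0.4]$ with $\eta\theta$ an integer. The state vector of $v$ is uniform among those with $\theta/2$ ones if $v$ is \emph{normal}, and among those with $(1/2-\eta)\theta$ ones if $v$ is \emph{deficient}. All offsets and state vectors are independent. We strengthen the oracle: a query \emph{finds} every switch occupying the queried cell. The offsets of these switches are revealed first, and then their states, one at a time.

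\begin{lem}\label{lem:switch}
Let $v$ carry switches and have height $h$, and let $0<\kappa\le\theta/20$.
\begin{enumerate}
\item[(i)] The probability that the first $\lfloor\kappa L_h/100\rfloor$ queries below $v$ find more than $\kappa$ switches of $v$ is at most $\min\{1/49,e^{-2\kappa}\}$.
\item[(ii)] Suppose the tester never learns more than $\kappa$ states of $v$. Let $P$ and $P'$ be its transcript distributions with $v$ normal and deficient respectively, all else being equal, and let $\Lambda_v=dP'/dP$. Then $\E_P\Lambda_v^2$ and $\E_{P'}\Lambda_v^{-2}$ are both at most $e^{25\eta^2\kappa}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Call a switch \emph{exposed} once its four intervals have received at least $L_h/2$ queries in total. At most $\kappa/50$ switches become exposed. If a switch is neither found nor exposed, its offset is conditionally uniform on more than $L_h/2$ values. So a query finds such a switch of $v$ with conditional probability at most $2/L_h$. The number of these finds is dominated by a binomial variable of mean at most $\kappa/50$. It exceeds $0.98\kappa$ with probability at most $1/49$ by Markov's inequality, and at most $(e/49)^{0.98\kappa}\le e^{-2\kappa}$ by the Chernoff bound.

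(ii) Only the revealed states of $v$ contribute to $\Lambda_v$. After $i\le\kappa$ of them, including $x$ ones, the next is $1$ with probability
\[
p=\frac{\theta/2-x}{\theta-i}\quad\text{under }P,\qquad p'=p-\frac{\eta\theta}{\theta-i}\quad\text{under }P'.
\]
Both lie in $[0.05,0.53]$, and $p-p'\le\eta/0.95$. The conditional second moment of the next factor is $1+(p-p')^2/(p(1-p))\le1+25\eta^2$. The same bound holds with $p$ and $p'$ exchanged. There are at most $\kappa$ factors.
\end{proof}

\subsubsection*{The term $\eps^{-2}\log(1/\delta)$}

\begin{lem}\label{lem:lb2}
$\Omega(\min\{m,m\log(1/\delta)/(\eps^2t)\})$ queries are necessary.
\end{lem}

\begin{proof}
Only the root carries switches. It is normal in YES-instances and deficient in NO-instances. Every tree edge gets $\theta$ backbone links, except the edge from the root to its left child, which gets none. The minimum cut of the link multigraph is then $\theta$ or $(1-2\eta)\theta$, respectively.

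Let $\eta$ be the least multiple of $1/\theta$ exceeding $\eps/(1+\eps)$. Then $(1+\eps)(1-2\eta)<1-\eps$, so the algorithm distinguishes the two cases. Also $\eta\le\min\{\eps,1/3\}+1/\theta\le0.4$. Put
\[
\kappa=\min\left\{\frac\theta{20},\frac{\ln(1/\delta)}{250\eta^2}\right\},\qquad B=\frac{\kappa L_k}{100}.
\]
Suppose a $B$-tester exists. Make it reject just before it would learn more than $\kappa$ states. By Lemma~\ref{lem:switch}(i), its acceptance event $\mathcal E$ still has $P(\mathcal E)\ge0.62$, while $P'(\mathcal E)\le\delta$. By Cauchy--Schwarz and Lemma~\ref{lem:switch}(ii),
\[
0.62^2\le P(\mathcal E)^2\le P'(\mathcal E)\,e^{25\eta^2\kappa}\le\delta^{0.9}\le3^{-0.9}<0.38,
\]
which is false. Finally, $\eta\le2\max\{\eps,1/\theta\}$ gives $\kappa=\Omega(\min\{\theta,\eps^{-2}\log(1/\delta)\})$, and $L_k=\Theta(m/\theta)$.
\end{proof}

\subsubsection*{The term $\eps^{-2}\log\log N$}

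Here the deficient node may be any one of about $\log N$ ancestors of a leaf. A tester with too small a budget learns few states at each of them, for most leaves.

\begin{lem}\label{lem:lb3}
$\Omega(\min\{m,m\log\log N/(\eps^2t)\})$ queries are necessary.
\end{lem}

\begin{proof}
If $k$ is bounded or $\theta<\eps^{-2}$, the claim follows from Lemma~\ref{lem:lb2}. If $k$ is large and either $\eps^{-2}<\sqrt k$ or $\theta<k$, it follows from Lemma~\ref{lem:lb1}. So assume that $k$ is large and
\[
\eps^{-2}\ge\sqrt k,\qquad\theta\ge\max\{k,\eps^{-2}\}.
\]
Below, $o(1)$ denotes a quantity that tends to zero with $k$, uniformly in the other parameters. Put $\eta=\lceil12\eps\theta\rceil/\theta$. Then $\eta\le13\eps\le0.4$ and $\eta\theta\ge12k^{1/4}$.

\emph{The instances.} All nodes of height at least $2k/3+2$ carry switches. Call them \emph{high}. Every leaf has at least $k/4$ high ancestors. In the YES-instance all high nodes are normal. In the instance $\mathrm{NO}_v$, only $v$ is deficient.

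A cell of color $0$ in a leaf is occupied from height $h$ with probability $1/L_h$, independently for different heights. So the probability that two switches share a cell is at most
\[
2^kQ\Bigl(\sum_h1/L_h\Bigr)^2\le2^{-k/3}\cdot4\theta^2/Q=o(1).
\]
Only instances without shared cells define graphs. We let the tester reject if it meets a shared cell, and its guarantees then change by $o(1)$.

Let $u$ be a node of height $h'<k$, and count the switch links leaving its subtree. Only proper ancestors of $u$ contribute.
\begin{itemize}
\item Its parent, if high, contributes $\theta$ links when normal and $(1-2\eta)\theta$ when deficient.
\item A high ancestor of height $h\ge h'+2$ contributes one link for each cell it occupies below $u$, whatever the states. Put $\mu=\theta2^{h'+2-h}$. All lengths are powers of two, so the contribution is exactly $\mu$ if $\mu\ge1$. Otherwise it is $0$ or $1$, with mean $\mu$.
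\end{itemize}
Let $D_u\le3\theta$ be the sum of the parent's contribution when normal and the contributions with $\mu\ge1$. The remaining contributions are nonnegative and have total mean at most $1$. Give the tree edge above $u$ exactly $6\theta-D_u$ backbone links. An internal node then lies in at most $18\theta$ links, and a leaf in at most $8\theta+k\le9\theta$.

Every tree edge has at least $3\theta$ backbone links. In the YES-instance, each subtree has at least $6\theta$ links leaving it. Every other cut, up to complement, crosses at least two tree edges. So the link multigraph has minimum cut at least $6\theta$.

In $\mathrm{NO}_v$, Markov's inequality shows that the subtree of the left child of $v$ has at most $(6-\eta)\theta$ links leaving it, except with probability $1/(\eta\theta)=o(1)$. Since $(1+\eps)(6-\eta)<6(1-\eps)$, a tester accepts $\mathrm{NO}_v$ with probability at most $\delta+o(1)$.

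\emph{A leaf whose ancestors are lightly queried.} Put
\[
\kappa=\min\left\{\frac\theta{20},\frac{\ln k}{50\eta^2}\right\}=\Omega(\sqrt k),\qquad B=\frac{\kappa\,2^kQ}{40000\,\theta},
\]
and suppose a $B$-tester exists. Call a high node of height $h$ \emph{crowded} if more than $\kappa L_h/100=\kappa2^hQ/(400\theta)$ queries are made below it. The maximal crowded nodes have disjoint subtrees. Hence in every run, at most $2^k/100$ leaves have a crowded ancestor. By averaging, there is a fixed leaf $a$ that has a crowded ancestor with probability at most $1/100$ on the YES-instance.

Make the tester reject just before it would learn more than $\kappa$ states of any one high ancestor of $a$. By Lemma~\ref{lem:switch}(i), it still accepts the YES-instance with probability at least
\[
0.64-ke^{-2\kappa}-o(1)=0.64-o(1).
\]
For each high ancestor $v$ of $a$, Lemma~\ref{lem:switch}(ii) gives $\E\Lambda_v^2\le\sqrt k$. Each revealed state affects only the ratio of its own node. Apply Lemma~\ref{lem:mix} with $A=\sqrt k$ and $J\ge k/4$. Some $\mathrm{NO}_v$ is accepted with probability at least $0.64-o(1)$, which is a contradiction. Since $\ln k=\Theta(\log\log N)$, the value of $B$ has the claimed order.
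\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the largest of the bounds in Lemmas~\ref{lem:lb1}, \ref{lem:lb2} and~\ref{lem:lb3}. If $K$ is too small for Lemma~\ref{lem:lb1}, then $\log N=O(1)$ and Lemma~\ref{lem:lb2} already covers that term.
\end{proof}

\section{Conclusion}\label{sec:concl}

\paragraph*{Minimum cuts in multigraphs.}
Bishnu et al.~\cite{BGMP} also treat loopless multigraphs whose adjacency lists record multiplicities. Our algorithm improves that bound too.

\begin{theo}
Theorem~\ref{thm:upper} holds for loopless multigraphs, with $n$ in place of $N$ in the definition of $\Phi$.
\end{theo}

\begin{proof}
Simplicity was used only in {\sc Contract}. Skip that procedure, take every $\Gamma_i$ to be $G$, and define $M$ with $n$ in place of $N$. Every vertex is then a terminal and every minimum cut is kept. The rest of the proof is unchanged.
\end{proof}

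\paragraph*{Running time.}
We have not tried to optimize the computation between queries. It would be interesting to know whether the bound of Theorem~\ref{thm:upper} can also be achieved as a running time.

\appendix
\section{Probability results}\label{app}

\begin{lem}\label{lem:tail}
Let the weights $w(f)$ be independent, where $p_fw(f)$ is Poisson with mean $p_f\ge p>0$.
\begin{enumerate}
\item[(i)] If $F_1\subseteq\dots\subseteq F_k$, $|F_k|\le\mu$ and $0<\alpha\le1$, then
\[
\pr\Bigl(\max_i\bigl|w(F_i)-|F_i|\bigr|>\alpha\mu\Bigr)\le2e^{-\alpha^2p\mu/3}.
\]
\item[(ii)] If $a>|F|$, then $\pr(w(F)\ge a)\le(e|F|/a)^{pa}$.
\end{enumerate}
\end{lem}

\begin{proof}
For real $x$, comparing power series gives
\[
\ln\E e^{x(w(f)-1)}=p_f\bigl(e^{x/p_f}-1-x/p_f\bigr)\le p\bigl(e^{|x|/p}-1-|x|/p\bigr).
\]
For (i), apply Doob's maximal inequality to the submartingales $\exp(x(w(F_i)-|F_i|))$ with $x=\pm p\ln(1+\alpha)$. Each tail is at most $\exp(-p\mu((1+\alpha)\ln(1+\alpha)-\alpha))\le e^{-\alpha^2p\mu/3}$. Part (ii) is trivial for $F=\emptyset$. Otherwise, apply Markov's inequality to $e^{xw(F)}$ with $x=p\ln(a/|F|)$.
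\end{proof}

\end{document}
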